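\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Thirty-Two Disjoint Lagrangian Spheres in a Quintic Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Sei14}, Seidel asked how the upper bounds for the number of nodes of a projective hypersurface compare with the number of pairwise disjoint Lagrangian spheres in a smooth hypersurface of the same degree. We show that the bounds of Beauville and Varchenko fail for Lagrangian spheres: a smooth quintic surface contains $32$ disjoint Lagrangian spheres, while a nodal quintic has at most $31$ nodes. For surfaces in $\PP^3$ of smaller degree the two maxima agree. We also find the $32$ spheres in the Milnor fibre of $x^5+y^5+z^5$, where we prove that Varchenko's bound holds after adding half the rank of the linking matrix.
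\end{abstract}

\maketitle

\section{Introduction}
\label{section1}

The maximal number $\mu(d)$ of nodes on a nodal surface of degree $d$ in $\PP^3$ is a classical subject of algebraic geometry. Its first values are
$$
\mu(1)=0,\quad \mu(2)=1,\quad \mu(3)=4,\quad \mu(4)=16,\quad \mu(5)=31.
$$
The last equality combines Togliatti's construction \cite{Tog40} with Beauville's upper bound \cite{Bea80}. For every $d\geq3$, Varchenko \cite{Var83} derived from Hodge theory the bound $\mu(d)\leq V(d)$, where
\begin{equation}
\label{eq_varchenko}
V(d)=\#\{k\in\{1,\dots,d-1\}^3\ |\ c<k_1+k_2+k_3<c+d\},\quad c=\lfloor d/2\rfloor+1.
\end{equation}
It is sharp for quintics, since $V(5)=3+6+10+12=31$.

When a nodal surface is smoothed, each node is replaced by a Lagrangian sphere, and these spheres are pairwise disjoint. This leads to the following problem, which is posed in Section 1a of \cite{Sei14}.

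\begin{question}[Seidel \cite{Sei14}]
\label{question}
How do the upper bounds for the number of nodes of a projective hypersurface, such as Varchenko's, compare with the size of an arbitrary collection of pairwise disjoint Lagrangian spheres in a smooth hypersurface of the same degree and dimension?
\end{question}

We consider this question for surfaces. All smooth surfaces of degree $d$ in $\PP^3$ are symplectomorphic for the Fubini--Study form. Let $\lambda(d)$ be the maximal number of pairwise disjoint embedded Lagrangian spheres in such a surface, so that $\lambda(d)\geq\mu(d)$. Our main result shows that the bounds of Beauville and Varchenko do not extend to $\lambda(d)$, and it finds the first degree in which $\lambda$ and $\mu$ differ.

\begin{theorem}
\label{thm_main}
Every smooth quintic surface in $\PP^3$ contains $32$ pairwise disjoint Lagrangian spheres. Hence
$$
\lambda(5)\geq32>31=\mu(5)=V(5).
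$$
For $d\leq4$ we have $\lambda(d)=\mu(d)$.
\end{theorem}

The spheres come from an explicit degeneration. Let $Q=0$ be a quadric cone. We take quintics which converge, as $t\to0$, to the union of a plane and the doubled cone, and we keep track of the quotient $u=Q/t$. With this additional coordinate, the limit is a double cover of the cone away from the plane. We arrange that its branch curve consists of six conics, whose pairwise intersections give $30$ nodes. The vertex of the cone does not lie on the branch curve, so it gives two more nodes, one on each sheet. These two nodes are distinct only because of the coordinate $u$. We therefore use K\"ahler forms which involve $u$, and we return to the Fubini--Study form by Moser's argument.

\begin{remark}
\begin{itemize}
\item In \cite{Sei14}, Seidel names degenerations whose special fibre is not a hypersurface as a possible source of a difference between the two counts, and he observes that they do cause one for plane curves. Theorem \ref{thm_main} shows that this happens for surfaces in $\PP^3$, among which we know of no earlier example.
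\item Degenerations of quintic surfaces to double covers of quadrics go back to Horikawa \cite{Hor75} and Griffin \cite{Gri85}. Those whose branch curve has everywhere even contact with a conic, as ours does, were studied by Rana \cite{Ran17} as stable quintics with a singular point of type $\frac14(1,1)$. Our contribution is a member with $32$ nodes and its symplectic consequence. The proof does not depend on the results of these papers.
\item Donaldson \cite{Don00} asked the related question of whether every Lagrangian sphere in a projective manifold is a vanishing cycle. Greer \cite{Gre20} gave counterexamples in rigid Calabi--Yau threefolds, and Akhmedov, Auroux and Katzarkov \cite{AAK26} showed that in certain Horikawa surfaces the Lagrangian spheres span a larger lattice than the vanishing cycles. Large disjoint collections of Lagrangian spheres and rational homology spheres in Calabi--Yau threefolds appear in \cite{STY02} and \cite{MR20}.
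\end{itemize}
\end{remark}

Varchenko's bound is computed from the spectrum of the singularity $x^d+y^d+z^d$. It is then natural to ask the same question for the Milnor fibre
$$
M_d=\{(x,y,z)\in\C^3\ |\ x^d+y^d+z^d=1\},
$$
with the restriction of the standard symplectic form of $\C^3$. The bound fails there as well.

\begin{theorem}
\label{thm_milnor}
The Milnor fibre $M_5$ contains $32$ pairwise disjoint Lagrangian spheres.
\end{theorem}

In the Milnor fibre we can also say what is responsible for the failure. Radial projection embeds $M_d$ in $S^5$, where two disjoint oriented $2$-spheres have a linking number. For a disjoint collection these numbers form an antisymmetric matrix, which we call its \textit{linking matrix}.

\begin{theorem}
\label{thm_linking}
Let $3\leq d\leq8$. If $N$ pairwise disjoint Lagrangian spheres in $M_d$ have a linking matrix of rank $2r$, then
$$
N\leq V(d)+r.
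$$
\end{theorem}

So in these degrees Varchenko's bound holds for unlinked collections. By Theorem \ref{thm_milnor}, the term $r$ cannot be dropped.

\begin{remark}
\begin{itemize}
\item The proof of Theorem \ref{thm_linking} uses the signatures of the Seifert form. This method is standard for bounding singularities; see the work of Borodzik, N\'emethi and Ranicki \cite{BNR15} on the semicontinuity of the spectrum modulo $2$.
\item We do not determine $\lambda(5)$. The intersection form of a quintic has negative index $44$, so $32\leq\lambda(5)\leq44$. Our example satisfies Miyaoka's bound $\frac49d(d-1)^2$ for nodes \cite{Miy84}, and we do not know whether that bound holds for $\lambda(d)$.
\end{itemize}
\end{remark}

The plan of the paper is the following. Section \ref{section2} recalls how nodes give Lagrangian spheres and treats the degrees $d\leq4$. Section \ref{section3} constructs the degeneration and proves Theorem \ref{thm_main}. Section \ref{section4} passes to the Milnor fibre and proves Theorems \ref{thm_milnor} and \ref{thm_linking}. A local lemma on vanishing cycles is proved in the appendix.

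\section{Nodal Surfaces and their Lagrangian Spheres}
\label{section2}

In this section we collect two standard tools, in the form in which we need them, and compare $\lambda(d)$ with $\mu(d)$ in low degree. We normalize the Fubini--Study form as $\omega_{\FS}=\frac{\ii}{2\pi}\partial\bar\partial\log\|x\|^2$, so that it represents the hyperplane class.

\begin{definition}
A \textit{node} of a complex space is a point at which its germ is isomorphic to the germ of $\{z_1^2+z_2^2+z_3^2=0\}\subset\C^3$ at the origin. A surface is \textit{nodal} if all its singular points are nodes.
\end{definition}

The first tool allows us to change both the surface and the K\"ahler form.

\begin{lemma}
\label{lemma_moser}
For $j=0,1$, let $Y_j\subset\PP^3$ be a smooth surface of degree $d$, let $\Pi_j$ be a plane transverse to $Y_j$, and let $\omega_j$ be a K\"ahler form on $\PP^3$ in the hyperplane class. Then there is a symplectomorphism $(Y_0,\omega_0|_{Y_0})\rightarrow(Y_1,\omega_1|_{Y_1})$ which maps $Y_0\cap\Pi_0$ onto $Y_1\cap\Pi_1$.
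\end{lemma}

\begin{proof}
The pairs consisting of a smooth surface of degree $d$ and a transverse plane form a Zariski open subset of a product of projective spaces. So we can join the two given pairs by a smooth path $(Y_\tau,\Pi_\tau)$, $\tau\in[0,1]$. Equip $Y_\tau$ with the restriction of the K\"ahler form $(1-\tau)\omega_0+\tau\omega_1$, and trivialize the family of pairs $(Y_\tau,Y_\tau\cap\Pi_\tau)$ smoothly. We obtain cohomologous symplectic forms $\beta_\tau$ on $Y_0$, and $C=Y_0\cap\Pi_0$ is symplectic for each of them.

Write $\frac{d}{d\tau}\beta_\tau=d\alpha_\tau$. After adding to $\alpha_\tau$ the differential of a function which vanishes on $C$, we may assume that $\alpha_\tau$ vanishes on the $\beta_\tau$-orthogonal complement of $TC$. The vector field $X_\tau$ defined by $\iota_{X_\tau}\beta_\tau=-\alpha_\tau$ is then tangent to $C$. Its flow preserves $C$ and pulls $\beta_\tau$ back to $\beta_0$.
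\end{proof}

The second tool is the construction of Lagrangian vanishing cycles \cite{Don00,Sei03}. It is local, so it needs no assumption on the special fibre away from the node.

\begin{lemma}
\label{lemma_vanishing}
Let $(T,\Omega)$ be a K\"ahler manifold of complex dimension $m+2$ and let $U$ be an open neighbourhood of a point $p\in T$. Let $f_\sigma:U\rightarrow\C^m$ be holomorphic maps which depend holomorphically on a parameter $\sigma$ near $0\in\C^l$, and let $Z_\sigma\subset U$ be the complex space defined by $f_\sigma=0$. Suppose $Z_0$ has a node at $p$. Then for every sufficiently small $\sigma$ such that $Z_\sigma$ is nonsingular, $(Z_\sigma,\Omega|_{Z_\sigma})$ contains a Lagrangian $2$-sphere.
\end{lemma}

A proof is included in Appendix \ref{appendix}.

\begin{corollary}
\label{cor_lower}
We have $\lambda(d)\geq\mu(d)$ for all $d$.
\end{corollary}

\begin{proof}
Let $\{P=0\}$ be a nodal surface of degree $d$. The surface $\{P+\sigma\sum_jx_j^d=0\}$ is smooth for all but finitely many $\sigma$. Apply Lemma \ref{lemma_vanishing} in pairwise disjoint neighbourhoods of the nodes.
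\end{proof}

In low degree, topology gives the opposite inequality. For quartics we follow Nikulin's argument for disjoint rational curves on K3 surfaces \cite{Nik75}, with Rokhlin's theorem in place of the classification of surfaces.

\begin{proposition}
\label{prop_low}
We have $\lambda(d)=\mu(d)$ for $d\leq4$.
\end{proposition}

\begin{proof}
Let $Y$ be a smooth surface of degree $d$. A Lagrangian sphere has self-intersection $-2$ and is orthogonal to the hyperplane class $H$, and disjoint spheres have orthogonal classes. The lattice $H^\perp$ has rank $0$ for $d=1$ and rank $1$ for $d=2$, which settles these two cases.

For $d=3$, $H^\perp$ is the negative definite lattice $E_6$. Passing repeatedly to the roots orthogonal to a given root gives the root systems $E_6,A_5,A_3,A_1,\emptyset$. So there are at most $4$ pairwise orthogonal roots.

Let $d=4$ and suppose that $Y$ contains $17$ disjoint Lagrangian spheres. Their classes span an isotropic subspace of $H_2(Y;\F_2)\cong\F_2^{22}$, which has dimension at most $11$. So the kernel of the map $\F_2^{17}\rightarrow H_2(Y;\F_2)$ contains a subspace $\mathcal{C}$ of dimension $6$. The \textit{weight} of a vector in $\mathcal{C}$ is the number of its nonzero coordinates.

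A vector of weight $w>0$ gives $w$ spheres whose sum is divisible by $2$, hence a smooth double cover of $Y$ branched along them. As $Y$ has signature $-16$ and the branch locus has self-intersection $-2w$, the cover has signature $-32+w$. The preimages of the $w$ spheres have self-intersection $-1$. Blowing them down gives a closed smooth manifold $Y'$ of signature $-32+2w$. The complement of $w$ points in $Y'$ is a covering space of an open subset of the spin manifold $Y$, so $Y'$ is spin. By Rokhlin's theorem its signature is divisible by $16$, and therefore $w\in\{8,16\}$.

The sum of two distinct vectors of weight $16$ in $\F_2^{17}$ has weight $2$, so $\mathcal{C}$ contains at most one vector of weight $16$. Thus $\mathcal{C}$ has a subspace of dimension $5$ whose $31$ nonzero vectors all have weight $8$. The sum of their weights is $248$. But each coordinate is a linear function on this subspace, so it contributes $0$ or $16$ to the sum. Since $16$ does not divide $248$, we have a contradiction. Hence $\lambda(4)\leq16$, and Corollary \ref{cor_lower} finishes the proof.
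\end{proof}

\section{Lagrangian Spheres through a Double Quadric Cone}
\label{section3}

In this section we construct a limit of quintic surfaces with $32$ nodes and deduce Theorem \ref{thm_main}. We use homogeneous coordinates $x_0,\dots,x_3$ on $\PP^3$ and the following forms of degrees $2$, $3$ and $5$:
\begin{equation}
\label{eq_forms}
\begin{gathered}
Q=x_0x_2-x_1^2,\qquad G=x_0^3-x_2^3,\\
K=(x_3-4x_1)(x_3-x_1)^2(x_3-3x_1)^2.
\end{gathered}
\end{equation}

\subsection{Six Conics on the Quadric Cone}
\label{section3.1}

Let $\mathcal{Q}=\{Q=0\}$. It is a cone whose vertex $v=[0:0:0:1]$ is a node. For each sixth root of unity $\eta$, set
$$
H_\eta=x_3-\eta x_0-2x_1-\eta^{-1}x_2,\qquad C_\eta=\mathcal{Q}\cap\{H_\eta=0\}.
$$
The plane $H_\eta=0$ does not contain $v$, so $C_\eta$ is a smooth conic.

\begin{lemma}
\label{lemma_conics}
Any two of the six conics $C_\eta$ meet transversely in two points. The resulting $30$ points are distinct, and none of them lies on the plane $x_3=0$.
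\end{lemma}

\begin{proof}
Write $(x_0,x_1,x_2)=(s_0^2,s_0s_1,s_1^2)$. This identifies $\mathcal{Q}\backslash\{v\}$ with the total space of $\mathcal{O}_{\PP^1}(2)$, with fibre coordinate $x_3$. Choose $\xi$ with $\xi^2=\eta$. Then $C_\eta$ is the graph of the section
$$
q_\eta=\eta s_0^2+2s_0s_1+\eta^{-1}s_1^2=(\xi s_0+\xi^{-1}s_1)^2.
$$
For $\eta\neq\eta'$ we have
$$
q_\eta-q_{\eta'}=(\eta-\eta')\Big(s_0^2-\frac{s_1^2}{\eta\eta'}\Big).
$$
This section has two simple zeros, given by $(s_1/s_0)^2=\eta\eta'$, so the two graphs meet transversely in two points. If a third conic $C_{\eta''}$ passed through one of them, we would have $\eta\eta'=\eta\eta''$, which is impossible. Finally, the only zero of $q_\eta$ is $s_1/s_0=-\eta$. So $q_\eta$ and $q_{\eta'}$ have no common zero, and $x_3\neq0$ at the intersection points.
\end{proof}

The product of the six linear forms becomes a square on $\mathcal{Q}\cap\{x_3=0\}$. This is the property that connects the configuration with quintics, and we need it in the following explicit form.

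\begin{lemma}
\label{lemma_product}
On the cone $\mathcal{Q}$ we have
\begin{equation}
\label{eq_product}
G^2-x_3K=-\prod_{\eta^6=1}H_\eta.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $x_1\neq0$. Put $y=x_3-2x_1$ and choose $a,b\in\C^*$ with $a+b=y$ and $ab=x_1^2=x_0x_2$. Then
$$
H_\eta=(a-\eta x_0)\Big(1-\frac{\eta^{-1}x_2}{a}\Big),
$$
and therefore
\begin{align*}
\prod_{\eta^6=1}H_\eta=(a^6-x_0^6)\Big(1-\frac{x_2^6}{a^6}\Big)&=a^6+b^6-x_0^6-x_2^6\\
&=(a^3-b^3)^2-(x_0^3-x_2^3)^2.
\end{align*}
The last term is $G^2$. For the other one we compute
$$
(a^3-b^3)^2=(a-b)^2(a^2+ab+b^2)^2=(y^2-4x_1^2)(y^2-x_1^2)^2=x_3K.\qedhere
$$
\end{proof}

\subsection{From Six Conics to a Surface with 32 Nodes}
\label{section3.2}

Let $\pi:T\rightarrow\PP^3$ be the total space of $\mathcal{O}_{\PP^3}(2)$, that is,
$$
T=\big((\C^4\backslash\{0\})\times\C\big)/\C^*,\qquad \kappa\cdot(x,u)=(\kappa x,\kappa^2u).
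$$

\begin{definition}
For $(t,s)\in\C^2$, let $Z_{t,s}\subset T$ be the complex space defined by
\begin{equation}
\label{eq_family}
Q=tu,\qquad x_3u^2+2Gu+K+s\sum_{j=0}^3x_j^5=0.
\end{equation}
\end{definition}

The two equations are homogeneous of weights $2$ and $5$, so this makes sense. For $t\neq0$, the first equation defines the image of the section
$$
\iota_t:\PP^3\rightarrow T,\qquad [x]\mapsto[x,Q(x)/t].
$$
Substituting $u=Q/t$ in the second equation, we see that $\iota_t$ is an isomorphism from the quintic surface
\begin{equation}
\label{eq_quintic}
Y_{t,s}=\Big\{x_3Q^2+2tGQ+t^2K+t^2s\sum_{j=0}^3x_j^5=0\Big\}\subset\PP^3
\end{equation}
onto $Z_{t,s}$.

\begin{lemma}
\label{lemma_smooth}
There are pairs $(t,s)$ arbitrarily close to $(0,0)$ such that $t\neq0$ and $Y_{t,s}$ is smooth.
\end{lemma}

\begin{proof}
For fixed $t\neq0$, the surfaces $Y_{t,s}$ belong to a pencil which contains the smooth Fermat quintic at $s=\infty$. So only finitely many of them are singular.
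\end{proof}

\begin{proposition}
\label{prop_nodes}
The surface $Z_{0,0}$ has $32$ nodes in the open set $\{x_3\neq0\}$.
\end{proposition}

\begin{proof}
On this open set we normalize $x_3=1$, so that $(x_0,x_1,x_2,u)$ are coordinates on $T$. Replace $u$ by $w=u+G$. The equations (\ref{eq_family}) of $Z_{0,0}$ become $Q=0$ and $w^2=G^2-K$. By Lemma \ref{lemma_product}, and since $Q$ is irreducible, they generate the same ideal as the equations
\begin{equation}
\label{eq_double_cover}
Q=0,\qquad w^2=-\prod_{\eta^6=1}H_\eta.
\end{equation}

Let $P\in C_\eta\cap C_{\eta'}$ be one of the $30$ points of Lemma \ref{lemma_conics}. By that lemma, $P$ lies in our chart, the functions $H_\eta$ and $H_{\eta'}$ are local coordinates on $\mathcal{Q}$ at $P$, and the other four factors in (\ref{eq_double_cover}) do not vanish at $P$. After absorbing these factors and the sign into one of the two coordinates, the second equation reads $w^2=z_1z_2$. So there is a node above $P$.

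At the vertex $v$, every $H_\eta$ takes the value $1$. So there are two points above $v$, given by $w=\pm\ii$. Near each of them the second equation in (\ref{eq_double_cover}) determines $w$ as a holomorphic function of $(x_0,x_1,x_2)$. Hence the germ of $Z_{0,0}$ there is isomorphic to the germ of $\{x_0x_2=x_1^2\}$ at the origin, which is a node. In total we have $30+2$ nodes.
\end{proof}

\subsection{From the 32 Nodes to Lagrangian Spheres}
\label{section3.3}

To apply Lemma \ref{lemma_vanishing} we need a K\"ahler form on $T$ which is independent of $(t,s)$ and which induces the hyperplane class on the quintics.

\begin{lemma}
\label{lemma_kahler}
The formula
$$
\Omega=\frac{\ii}{2\pi}\partial\bar\partial\Big(\frac12\log\|x\|^2+\frac14\log\big(\|x\|^4+|u|^2\big)\Big)
$$
defines a K\"ahler form on $T$. For every $t\neq0$, $\iota_t^*\Omega$ is a K\"ahler form on $\PP^3$ in the hyperplane class.
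\end{lemma}

\begin{proof}
The map
$$
T\rightarrow\PP^3\times\PP\big((\C^4\otimes\C^4)\oplus\C\big),\qquad [x,u]\mapsto\big([x],[x\otimes x:u]\big)
$$
is a holomorphic immersion. Since $\|x\otimes x\|^2=\|x\|^4$, the form $\Omega$ is the pullback of the K\"ahler form $\frac12\omega_{\FS}\oplus\frac14\omega_{\FS}$. So $\Omega$ is K\"ahler, and so is its pullback by the holomorphic embedding $\iota_t$. Moreover
$$
\iota_t^*\Omega-\omega_{\FS}=\frac{\ii}{8\pi}\partial\bar\partial\log\Big(1+\frac{|Q(x)|^2}{|t|^2\|x\|^4}\Big),
$$
and the logarithm on the right is a smooth function on $\PP^3$. So the two forms are cohomologous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $p_1,\dots,p_{32}$ be the nodes given by Proposition \ref{prop_nodes}, and choose pairwise disjoint open neighbourhoods $U_j\subset\{x_3\neq0\}$ of them in $T$. Apply Lemma \ref{lemma_vanishing} to each $U_j$, with the form $\Omega$ of Lemma \ref{lemma_kahler}, the equations (\ref{eq_family}) and the parameter $\sigma=(t,s)$. By Lemma \ref{lemma_smooth}, we can choose $(t,s)$ small enough for all $32$ neighbourhoods, with $t\neq0$ and $Z_{t,s}\cong Y_{t,s}$ smooth. We obtain Lagrangian spheres
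$$
\Sigma_j\subset Z_{t,s}\cap U_j,\qquad j=1,\dots,32,
$$
which are pairwise disjoint because the $U_j$ are.

The map $\pi$ restricts to an isomorphism $Z_{t,s}\rightarrow Y_{t,s}$ with inverse $\iota_t$. So the $\pi(\Sigma_j)$ are pairwise disjoint Lagrangian spheres in $(Y_{t,s},\iota_t^*\Omega)$. By Lemmas \ref{lemma_kahler} and \ref{lemma_moser}, this manifold is symplectomorphic to any smooth quintic with the Fubini--Study form. The statement for $d\leq4$ is Proposition \ref{prop_low}.
\end{proof}

\begin{remark}
There is no conflict with Beauville's theorem. The limit of the $Y_{t,s}$ in $\PP^3$ is the nonreduced quintic $x_3Q^2=0$, and two of the $32$ spheres shrink to the same point $v$ of $\PP^3$.
\end{remark}

\section{Relation to the Milnor Fibre and Varchenko's Bound}
\label{section4}

We first move the spheres of Section \ref{section3} into the Milnor fibre. Rescaling a symplectic form does not change its Lagrangian submanifolds, so we may take $\omega_0=\frac{\ii}{2\pi}\partial\bar\partial|z|^2$ as the standard form on $\C^3$.

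\begin{proof}[Proof of Theorem \ref{thm_milnor}]
Choose a plane $\Pi$ which avoids the points $\pi(p_j)$. In the proof of Theorem \ref{thm_main}, take the $U_j$ disjoint from $\pi^{-1}(\Pi)$. The spheres $\pi(\Sigma_j)$ are then compact and disjoint from $\Pi$. After a small perturbation of $\Pi$, they are still disjoint from it and $\Pi$ is transverse to $Y_{t,s}$. Now apply Lemma \ref{lemma_moser}, taking as the second pair the surface $x_0^5+x_1^5+x_2^5=x_3^5$ and the plane $x_3=0$. We obtain $32$ disjoint spheres in $M_5\subset\C^3$ which are Lagrangian for
$$
\omega_{\FS}=\frac{\ii}{2\pi}\partial\bar\partial\varphi,\qquad\varphi=\log(1+|z|^2).
$$

Choose $R>0$ such that these spheres lie in $\{\varphi<R\}$. Let $g:\R\rightarrow\R$ be a smooth function with $g'>0$ and $g''\geq0$, such that $g'(y)=1$ for $y\leq R$ and $g'(y)=e^y$ for $y\geq R+1$. Then $\omega_1=\frac{\ii}{2\pi}\partial\bar\partial(g\circ\varphi)$ is a K\"ahler form which equals $\omega_{\FS}$ near the spheres. The function $g\circ\varphi-|z|^2$ is constant outside a compact set, so $\omega_1-\omega_0$ is the differential of a compactly supported $1$-form. Moser's argument for the linear path of K\"ahler forms on the closed submanifold $M_5$ gives a symplectomorphism $(M_5,\omega_1)\rightarrow(M_5,\omega_0)$. The images of the $32$ spheres are as required.
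\end{proof}

We now turn to the upper bound. Radial projection identifies $M_d$ with a page of the Milnor fibration of $x^d+y^d+z^d$ in $S^5$. The \textit{Seifert form} $S$ on $H_2(M_d;\Z)$ assigns to two cycles the linking number of the first with a push-off of the second to a nearby page. We fix its sign so that
\begin{equation}
\label{eq_seifert}
S(a,b)+S(b,a)=-a\cdot b.
\end{equation}
For disjoint cycles the push-off is unnecessary, so $S(a,b)$ is their linking number up to this fixed sign. We use the following classical computation.

\begin{proposition}[\cite{Pha65,Sak74}, see also \cite{AGV88}, Chapter 2]
\label{prop_pham}
The form $(H_2(M_d;\Z),S)$ is isomorphic to the third tensor power of $(\Z^{d-1},B)$, where $B(e_j,e_l)=\delta_{j,l}-\delta_{j+1,l}$ for $1\leq j,l\leq d-1$.
\end{proposition}

Extend $S$ and $B$ to complex coefficients, linearly in the first variable and antilinearly in the second. With $c$ as in (\ref{eq_varchenko}), put $\theta=\pi(c/d-1)$ and define a Hermitian form on $H_2(M_d;\C)$ by
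$$
h(a,b)=e^{\ii\theta}S(a,b)+e^{-\ii\theta}\,\overline{S(b,a)}.
$$
For $d\geq3$ we have $\frac12<c/d<1$, so $\cos\theta>0$.

\begin{lemma}
\label{lemma_index}
For $3\leq d\leq8$, the form $h$ has exactly $V(d)$ positive eigenvalues.
\end{lemma}

\begin{proof}
Consider the form $\sum_{j\in\Z/d}a_j(\bar b_j-\bar b_{j+1})$ on $\C^{\Z/d}$. The vector $(1,\dots,1)$ lies in its left and right kernels. The form induced on the quotient by this vector is $B$, in the basis given by $e_1,\dots,e_{d-1}$. Let $\zeta=e^{2\pi\ii/d}$. The vectors $\chi_k=(\zeta^{jk})_{j\in\Z/d}$ with $1\leq k\leq d-1$ give another basis of the quotient, and
$$
B(\chi_k,\chi_{k'})=d(1-\zeta^{-k})\delta_{k,k'}=2d\sin\Big(\frac{\pi k}{d}\Big)e^{\ii(\frac\pi2-\frac{\pi k}{d})}\delta_{k,k'}.
$$
By Proposition \ref{prop_pham}, the vectors $\chi_{k_1}\otimes\chi_{k_2}\otimes\chi_{k_3}$ therefore form an orthogonal basis for $h$. Write $|k|=k_1+k_2+k_3$. The value of $h$ on such a vector has the sign of
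$$
\cos\Big(\theta+\frac{3\pi}{2}-\frac{\pi|k|}{d}\Big)=\sin\Big(\frac{\pi(|k|-c)}{d}\Big).
$$
Since $3\leq|k|\leq3d-3$, and $d\leq c+3$ when $d\leq8$, we have $-d<|k|-c\leq2d$. In this range the sine is positive exactly when $c<|k|<c+d$, which is the condition in (\ref{eq_varchenko}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_linking}]
Orient the spheres and let $a_1,\dots,a_N$ be their classes. We have $a_j\cdot a_l=-2\delta_{j,l}$, so these classes are linearly independent. By (\ref{eq_seifert}), the matrix of $S$ on them is $I+A$, where $A$ is real and antisymmetric. Up to sign, $A$ is the linking matrix. The matrix of $h$ on them is
$$
2\cos\theta\cdot I+2\sin\theta\cdot\ii A.
$$
The Hermitian matrix $\ii A$ has $r$ positive and $r$ negative eigenvalues, and $\cos\theta>0$. So $h$ is positive definite on a subspace of dimension $N-r$. Lemma \ref{lemma_index} gives $N-r\leq V(d)$.
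\end{proof}

\begin{corollary}
Among any $32$ pairwise disjoint Lagrangian spheres in $M_5$, there are two with nonzero linking number.
\end{corollary}

\begin{proof}
Theorem \ref{thm_linking} gives $32\leq31+r$, so the linking matrix is not zero.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lemma_vanishing}}
\label{appendix}

We follow the usual construction of a vanishing cycle from a gradient flow \cite{Don00,Sei03}, and check that it is uniform in the parameter.

\begin{lemma}
\label{lemma_model}
Let $q=z_1^2+z_2^2+z_3^2$ and let $\omega$ be a K\"ahler form on the ball $\{|z|<\rho\}\subset\C^3$. Suppose its metric satisfies $C^{-1}|X|\leq\|X\|\leq C|X|$ for all tangent vectors $X$, where $|\cdot|$ is the Euclidean norm. If $\epsilon\in\C$ and $0<|\epsilon|<\rho^2/C^2$, then the surface $\{q=\epsilon\}$ in this ball contains an $\omega$-Lagrangian sphere.
\end{lemma}

\begin{proof}
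Multiplying $z$ by a complex number of modulus one preserves the hypothesis on the metric, so we may assume $\epsilon>0$. Let $X$ be the gradient of $\re q$ for the K\"ahler metric. By the Cauchy--Riemann equations, $X$ is, up to sign, the Hamiltonian vector field of $\im q$. So its flow preserves $\omega$ and $\im q$.

The function $\re q$ has a nondegenerate critical point of index $3$ at the origin. Let $W$ be its unstable manifold for the flow of $X$, which has dimension $3$. We have $\im q=0$ on $W$, and $\re q>0$ on $W\backslash\{0\}$. The backward flow contracts the tangent vectors of $W$ to zero while preserving $\omega$, so $\omega|_W=0$.

The Euclidean norm of $d(\re q)$ is $2|z|$, hence $2|z|\leq C\|X\|$. Along a trajectory $z(\tau)$ in $W\backslash\{0\}$ we therefore have
$$
\frac{d}{d\tau}|z|^2\leq2|z||X|\leq C^2\|X\|^2=C^2\frac{d}{d\tau}\re q,\qquad
\frac{d}{d\tau}\re q\geq\frac{4|z|^2}{C^2}\geq\frac{4\re q}{C^2}.
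$$
Integrating the first inequality from $\tau=-\infty$ gives $|z|^2\leq C^2\re q$. So the trajectory stays in the compact ball $\{|z|^2\leq C^2\epsilon\}$ as long as $\re q\leq\epsilon$. By the second inequality it reaches the level $\re q=\epsilon$, and it does so exactly once and transversely. The flow thus identifies $W\cap\{\re q=\epsilon\}$ with a small sphere around the origin in $W$ which is transverse to $X$. So $W\cap\{\re q=\epsilon\}$ is an embedded $2$-sphere in $\{q=\epsilon\}$ on which $\omega$ vanishes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_vanishing}]
A node has embedding dimension $3$, so $df_0$ has rank $m-1$ at $p$. After reordering, we may assume that the first $m-1$ components of $f_0$ have independent differentials at $p$. By the implicit function theorem, the first $m-1$ components of $f_\sigma$ define smooth threefolds near $p$, with parametrizations that depend holomorphically on $\sigma$. For $\sigma=0$, the restriction of the last component to this threefold has a nondegenerate critical point at $p$ with critical value $0$, since $p$ is a node.

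The holomorphic Morse lemma with parameters now gives $\rho>0$ and, for all small $\sigma$, embeddings $\psi_\sigma:\{|z|<2\rho\}\rightarrow U$, holomorphic in $(z,\sigma)$, such that
$$
f_\sigma(\psi_\sigma(z))=\big(0,\dots,0,q(z)-\epsilon(\sigma)\big).
$$
Here $\epsilon$ is holomorphic and $\epsilon(0)=0$. The K\"ahler forms $\psi_\sigma^*\Omega$ depend continuously on $\sigma$. So on $\{|z|<\rho\}$ they satisfy the hypothesis of Lemma \ref{lemma_model} with one constant $C$ for all small $\sigma$. If $Z_\sigma$ is nonsingular then $\epsilon(\sigma)\neq0$, and if $\sigma$ is small enough then $|\epsilon(\sigma)|<\rho^2/C^2$. The image under $\psi_\sigma$ of the sphere given by Lemma \ref{lemma_model} is then a Lagrangian sphere in $Z_\sigma$.
\end{proof}

\begin{thebibliography}{AAK26}

\bibitem[AAK26]{AAK26} A. Akhmedov, D. Auroux, and L. Katzarkov. Canonical symplectic forms on Horikawa surfaces. arXiv:2612.00600, 2026.

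\bibitem[AGV88]{AGV88} V. I. Arnold, S. M. Gusein-Zade, and A. N. Varchenko. \textit{Singularities of Differentiable Maps, Volume II}. Birkh\"auser, 1988.

\bibitem[Bea80]{Bea80} A. Beauville. Sur le nombre maximum de points doubles d'une surface dans $\PP^3$ ($\mu(5)=31$). In \textit{Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979}. Sijthoff \& Noordhoff, 1980.

\bibitem[BNR15]{BNR15} M. Borodzik, A. N\'emethi, and A. Ranicki. On the semicontinuity of the mod 2 spectrum of hypersurface singularities. \textit{J. Algebraic Geom.}, 24, 2015.

\bibitem[Don00]{Don00} S. K. Donaldson. Polynomials, vanishing cycles and Floer homology. In \textit{Mathematics: Frontiers and Perspectives}. Amer. Math. Soc., 2000.

\bibitem[Gre20]{Gre20} F. Greer. A Lagrangian sphere which is not a vanishing cycle. \textit{Invent. Math.}, 219, 2020. arXiv:1812.00489.

\bibitem[Gri85]{Gri85} E. E. Griffin. Families of quintic surfaces and curves. \textit{Compositio Math.}, 55, 1985.

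\bibitem[Hor75]{Hor75} E. Horikawa. On deformations of quintic surfaces. \textit{Invent. Math.}, 31, 1975.

\bibitem[Miy84]{Miy84} Y. Miyaoka. The maximal number of quotient singularities on surfaces with given numerical invariants. \textit{Math. Ann.}, 268, 1984.

\bibitem[MR20]{MR20} C. Y. Mak and H. Ruddat. Tropically constructed Lagrangians in mirror quintic threefolds. \textit{Forum Math. Sigma}, 8, 2020.

\bibitem[Nik75]{Nik75} V. V. Nikulin. On Kummer surfaces. \textit{Izv. Akad. Nauk SSSR Ser. Mat.}, 39, 1975.

\bibitem[Pha65]{Pha65} F. Pham. Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales. \textit{Bull. Soc. Math. France}, 93, 1965.

\bibitem[Ran17]{Ran17} J. Rana. A boundary divisor in the moduli space of stable quintic surfaces. \textit{Internat. J. Math.}, 28, 2017. arXiv:1407.7148.

\bibitem[Sak74]{Sak74} K. Sakamoto. The Seifert matrices of Milnor fiberings defined by holomorphic functions. \textit{J. Math. Soc. Japan}, 26, 1974.

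\bibitem[Sei03]{Sei03} P. Seidel. A long exact sequence for symplectic Floer cohomology. \textit{Topology}, 42, 2003.

\bibitem[Sei14]{Sei14} P. Seidel. Disjoinable Lagrangian spheres and dilations. \textit{Invent. Math.}, 197, 2014. arXiv:1307.4819.

\bibitem[STY02]{STY02} I. Smith, R. P. Thomas, and S.-T. Yau. Symplectic conifold transitions. \textit{J. Differential Geom.}, 62, 2002. arXiv:math/0209319.

\bibitem[Tog40]{Tog40} E. G. Togliatti. Una notevole superficie di $5^\circ$ ordine con soli punti doppi isolati. \textit{Vierteljschr. Naturforsch. Ges. Z\"urich}, 85, 1940.

\bibitem[Var83]{Var83} A. N. Varchenko. Semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface. \textit{Dokl. Akad. Nauk SSSR}, 270, 1983.

\end{thebibliography}

\end{document}
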